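\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,booktabs,fullpage}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fun}{\mathbf{1}}
\newcommand{\CR}{\mathrm{CR}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem*}{Remark}

\title[Crepant Partial Resolutions]{Crepant Partial Resolutions in Gromov--Witten Theory: Counterexamples to Ruan's Cohomological Conjecture}
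\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Ruan's Cohomological Crepant Resolution Conjecture does not extend to crepant partial resolutions, whatever path of analytic continuation and whatever values of the quantum parameters are allowed. The obstruction is arithmetic and applies to abelian quotient singularities $\CC^n/G$ in every dimension. For $n\le 3$ it says that the order of each isotropy group of the partial resolution must divide $|G|$. This confirms a prediction of Coates about $\CC^3/\ZZ_5$. For surface singularities of type $A$ we show that the conjecture holds precisely when the isotropy groups come from an exact covering system of the integers. We also give a projective, non-equivariant counterexample to the orbifold form of Ruan's Cohomological Minimal Model Conjecture.
\end{abstract}

\maketitle

\section{Introduction}

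Let $\cX$ be a Gorenstein orbifold with coarse moduli space $X$, and let $\cY\to X$ be a crepant resolution. Ruan's Cohomological Crepant Resolution Conjecture (CCRC) \cite{Ruan} gives a recipe for the Chen--Ruan cohomology ring of $\cX$: correct the cup product of $\cY$ by the Gromov--Witten invariants of exceptional curves, continue analytically in the quantum parameters, and specialize. Ruan set the parameters equal to $-1$; later formulations allow other roots of unity, or arbitrary constants \cite{BG,CR}. In the same paper he made the analogous Cohomological Minimal Model Conjecture for $K$-equivalent manifolds, and proposed that it extends to $K$-equivalent orbifolds. The simplest $K$-equivalences between orbifolds are crepant \emph{partial} resolutions, in which $\cY$ is again an orbifold. These are the subject of this paper.

There is a good deal of positive evidence. The orbifold conjecture holds for flops of orbifold conifolds \cite{CLZZ}, and further toric flops of orbifolds are studied in \cite{CCL}. For recent work on the equivariant CCRC for full resolutions, see \cite{LP}. A more elaborate conjecture, phrased in Givental's formalism \cite{CIT,CR}, compares big quantum cohomology. Coates--Iritani--Jiang \cite{CIJ} have established this comparison for all crepant toric wall-crossings, including partial resolutions.

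Coates \cite{Coates,Coates2} noticed, however, that the comparison need not say anything about \emph{small} quantum cohomology. For $\cX=[\CC^3/\ZZ_5]$ and $\cY=K_{\PP(1,1,3)}$ he computed one analytic continuation, and found that it produces the Chen--Ruan ring of $\cX$ at a non-zero value of a twisted-sector parameter of $\cY$. He predicted that the CCRC fails in this example. He also identified the difficulty in proving this: one must exclude all paths and all specializations, and a calculation along a single path cannot do that.

We remove this difficulty for all finite abelian $G\subset SL_n(\CC)$ and all projective toric crepant partial resolutions $\cY\to\CC^n/G$. Our main result, Theorem~\ref{thm:main}, is as follows.
\begin{quote}
\emph{If the torus-equivariant CCRC holds for $\cY$, for some path and some values of the quantum parameters, then each isotropy group of $\cY$ has a virtual representation of dimension $|G|$ whose character vanishes on all elements of age one.}
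\end{quote}
For $n\le3$ this forces the order of every isotropy group to divide $|G|$. If in addition $|G|$ is prime, then the conjecture holds for a non-trivial partial resolution if and only if it is a full resolution (Corollary~\ref{cor:divides}). We go on to treat three examples:
\begin{enumerate}
\item[(I)] Coates's example, where we show that the conjecture fails even for the one-dimensional torus that he uses (Theorem~\ref{thm:Z5});
\item[(II)] all crepant partial resolutions of $\CC^2/\ZZ_r$, where we give a necessary and sufficient condition (Theorem~\ref{thm:surfaces});
\item[(III)] a pair of $K$-equivalent projective orbifolds which contradicts the orbifold Cohomological Minimal Model Conjecture, with no torus action in the statement (Theorem~\ref{thm:projective}).
\end{enumerate}
Some sample cases are:
\medskip
\begin{center}
\begin{tabular}{@{}lcc@{}} \toprule
Singularity & Orders of isotropy at the fixed points of $\cY$ & CCRC \\ \midrule
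$\frac15(1,1,3)$ & $1,1,3$ & fails \\[0.2em]
$\frac13(1,2)$ & $1,2$ & fails \\[0.2em]
$\frac14(1,3)$ & $1,1,2$ & holds \\[0.2em]
$\frac16(1,5)$ & $1,2,3$ & fails \\ \bottomrule
\end{tabular}
\end{center}
\medskip

The proof has two ingredients. The first is a rigidity statement: the Chen--Ruan algebra, with no extra structure, determines the orbifold point in the moduli space of the mirror. Any analytic continuation which reaches that algebra must therefore reach that point. The second is integrality: at the orbifold point every integral period of the mirror lies in $\frac1{|G|}\ZZ$, and this does not depend on the path by which one arrives. The idea that an integral structure governs the parameter values in Ruan's conjecture is due to Iritani \cite{Iritani,Iritani2}, who used it to explain the roots of unity; see also Hosono \cite{Hosono}. Here we turn it into an obstruction.

We do not obtain a necessary and sufficient condition for general $G$ when $n\ge3$. Our results also leave untouched the conjectures about full resolutions, and in particular the question raised in \cite[Example~IV]{Coates}.

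\subsection*{Conventions}
Orbifolds are smooth Deligne--Mumford stacks over $\CC$. Cohomology has complex coefficients, and Chen--Ruan cohomology carries the age-shifted grading. An element of an isotropy group is \emph{junior} if it has age one.

\subsection*{Outline of the Paper}
Section~\ref{sec:statement} formulates the conjecture in a deliberately weak form. Section~\ref{sec:theory} recalls what we need about mirror maps and periods. The obstruction is proved in Section~\ref{sec:obstruction}, and Sections~\ref{sec:Z5}--\ref{sec:projective} contain Examples~I--III.

\section{Statement of the Conjecture}\label{sec:statement}

\subsection*{General Setup}
Let $G\subset SL_n(\CC)$ be a finite group of diagonal matrices, of order $r$, and let $\cX=[\CC^n/G]$. Set
\[
N=\{v\in\QQ^n:\exp(2\pi\sqrt{-1}\,v)\in G\},\qquad C=\RR_{\ge0}^n,\qquad A=\{b\in N\cap C: b_1+\dots+b_n=1\}.
\]
The convex hull of $A$ is the simplex $\Delta$ whose vertices are the standard basis vectors $e_1,\dots,e_n$. Fix a regular triangulation of $\Delta$ with vertices in $A$. The fan over it defines a toric orbifold $\cY$, which is a projective crepant partial resolution of $\CC^n/G$.

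We identify a simplex with its set of vertices. A maximal simplex $\sigma$ spans a sublattice $N_\sigma\subset N$, and the corresponding fixed point of $\cY$ has isotropy group $G_\sigma=N/N_\sigma$. We have $\sum_\sigma|G_\sigma|=r$. The junior elements of $G_\sigma$ correspond bijectively to the points of $A\setminus\sigma$ in the convex hull of $\sigma$.

\subsection*{The Two Algebras}
Let $T=N\otimes\CC^\times$, and write $H_T^\bullet(\mathrm{pt})=\CC[\lambda]=\CC[\lambda_1,\dots,\lambda_n]$. The equivariant Chen--Ruan algebra of $\cX$ is the semigroup ring
\[
R=\bigoplus_{v\in N\cap C}\CC\chi^v,\qquad \lambda_i=\chi^{e_i},\qquad \deg\chi^v=2(v_1+\dots+v_n);
\]
see \cite[\S3.4]{CCIT:mirror}. It is an integral domain, free of rank $r$ over $\CC[\lambda]$.

Let $H=H^\bullet_{\CR,T}(\cY)$. This too is a graded free $\CC[\lambda]$-module of rank $r$. By a \emph{product} on $H$ we mean a structure of graded commutative associative $\CC[\lambda]$-algebra with identity $\fun$. Products are the points of an affine variety $\cP$. Write $\bullet_\tau$ for the equivariant quantum product at $\tau\in H^2$. It depends only on $\tau$ modulo $\lambda_1,\dots,\lambda_n$. The \emph{small} quantum product is $\bullet_\tau$ for untwisted $\tau$; the quantum parameters are the exponentials of the co-ordinates of $\tau$. Let $\Omega\subset H^2(\cY;\CC)$ be a sufficiently small neighbourhood of the large radius limit.

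\subsection*{Analytic Continuation}

\begin{defn}\label{def:spec}
A product $\star_*$ is a \emph{specialization} of the small quantum product if there exist
\begin{itemize}
\item a connected complex manifold $U$ and a holomorphic map $U\to\cP$, $p\mapsto\star_p$;
\item a non-empty open set $U_0\subset U$ and a holomorphic map $\theta\colon U_0\to\Omega$ such that $(H,\star_p)\cong(H,\bullet_{\theta(p)})$ as graded $\CC[\lambda]$-algebras for all $p\in U_0$;
\item a point $p_*\in U$ with $\star_{p_*}=\star_*$.
\end{itemize}
\end{defn}

This includes continuation of the structure constants along any path to any value of the quantum parameters. It also allows the path to end at a branch point, and the basis to be changed on the way.

\begin{conj}[CCRC for partial resolutions]\label{conj}
Some specialization of the small quantum product of $\cY$ is isomorphic to $R$ as a graded $\CC[\lambda]$-algebra.
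\end{conj}

One can replace $T$ by a subtorus, which weakens the conjecture.

\begin{rem*}
Isomorphisms here are defined over $\CC[\lambda]$, that is, they have non-equivariant limits. Without this the question in Example~I would be empty, because over the field of fractions the algebras there are products of five copies of that field.
\end{rem*}

\section{General Theory}\label{sec:theory}

Let $a=(a_b)_{b\in A}$ be co-ordinates on $\CC^A$, and let $\partial_b=\partial/\partial a_b$. Everything in this section concerns the equations of Gelfand--Kapranov--Zelevinsky \cite{GKZ}:
\begin{align}
\prod_b\partial_b^{k_b}F&=\prod_b\partial_b^{k'_b}F &&\text{for all $k,k'\in\ZZ_{\ge0}^A$ with $\textstyle\sum k_bb=\sum k'_bb$,}\label{eq:box}\\
\sum_b b_i\,a_b\partial_bF&=0&&\text{for $1\le i\le n$.}\label{eq:euler}
\end{align}

\subsection*{The Mirror Map}
For a maximal simplex $\sigma$ and $v\in N$, write $v=\sum_{c\in\sigma}w_c(v)\,c$. Set
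\[
x_{\sigma,b}=a_b\prod_{c\in\sigma}a_c^{-w_c(b)},\qquad b\in A\setminus\sigma .
\]
Let $V$ be the region where all $|x_{\sigma,b}|$ are sufficiently small. On $V$ we use $\log a_c$ as a co-ordinate whenever $c$ is a vertex of the triangulation, so that the $x_{\sigma,b}$ are single-valued. For such $c$ let $D_c\in H^2$ be the class of the corresponding toric divisor, and put $D_b=0$ for all other $b\in A$. The $I$-function of $\cY$ is
\[
I(a,z)=z\prod_c a_c^{D_c/z}\sum_{\ell}a^\ell\prod_{b\in A}
\frac{\prod_{s\le0,\ s-\ell_b\in\ZZ}(D_b+sz)}{\prod_{s\le\ell_b,\ s-\ell_b\in\ZZ}(D_b+sz)}\;\fun_{v(\ell)},
\qquad v(\ell)=\sum_b\lceil\ell_b\rceil\, b .
\]
The sum is over those $\ell\in\QQ^A$ such that $\sum\ell_bb=0$ and $\{b:\ell_b\notin\ZZ_{\ge0}\}$ is contained in a simplex of the triangulation, and $\fun_v$ is the unit class on the sector indexed by $v$. We have $I=z\fun+\tau(a)+O(z^{-1})$ with $\tau(a)\in H^2$.

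The mirror theorem of Coates--Corti--Iritani--Tseng \cite{CCIT:mirror} implies that $I(a,z)$ is the $J$-function of $\cY$ evaluated at $\tau(a)$. We also use the following standard facts \cite[\S5]{CIJ}, \cite{CCIT:Hodge}. The mirror map $\tau$ and the product $\bullet_{\tau(a)}$ converge on $V$. The map $\tau\colon V\to H^2$ is a local isomorphism whose image, modulo the $\lambda_i$, contains $\Omega$. Finally, $\tau-\sum_cD_c\log a_c$ tends to zero with the $x_{\sigma,b}$.

Given a product $\star$ and a point $a\in\CC^A$, a \emph{Batyrev system for $(\star,a)$} is a family of classes $(m_b)_{b\in A}$ which spans $H^2$ and satisfies, with respect to $\star$,
\begin{equation}\label{eq:batyrev}
\prod_bm_b^{k_b}=\prod_bm_b^{k'_b}\quad\text{for $k,k'$ as in \eqref{eq:box}},\qquad\qquad \sum_bb_i\,a_bm_b=\lambda_i\quad\text{for $1\le i\le n$}.
\end{equation}
Say that a power series in the variables $x_{\sigma,b}$ has \emph{type} $h\in G_\sigma$ if $\sum k_bb\equiv h \bmod N_\sigma$ for each monomial $x^k$ which occurs in it.

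\begin{prop}\label{prop:mirror}\
\begin{itemize}
\item[(a)] The components of $\tau-\sum_i\lambda_i\log a_{e_i}$ satisfy \eqref{eq:box} and \eqref{eq:euler}.
\item[(b)] For $a\in V$, the classes $m_b=\partial_b\tau$ form a Batyrev system for $(\bullet_{\tau(a)},a)$.
\item[(c)] Let $h\in A$ represent a junior element of $G_\sigma$ as above, and let $t_h$ be the coefficient of $\fun_h$ in $\tau$. Then $t_h$ is a power series of type $h$ in the $x_{\sigma,b}$, in which $x_{\sigma,h}$ has coefficient $1$.
\end{itemize}
\end{prop}

\begin{proof}
Termwise differentiation shows that $I$ satisfies \eqref{eq:box}. Since $\sum_bb_iD_b=\lambda_i$, it also satisfies $\sum_bb_i\,za_b\partial_bI=\lambda_iI$. Taking coefficients of $z^0$ gives (a) and the linear relations in (b).

Write $I=zS\fun$, where $S$ is the inverse of the fundamental solution to the quantum differential equations. We have $z\partial_b(S\phi)=S(z\partial_b\phi+m_b\bullet\phi)$, and so
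\[
\prod_b(z\partial_b)^{k_b}I=zS\Big(\prod_bm_b^{k_b}+z\cdot(\text{a polynomial in $z$})\Big).
\]
Cancelling $zS$ in \eqref{eq:box} and setting $z=0$ gives the other relations in (b). The $m_b$ span because $\tau$ is a local isomorphism.

For (c), restrict $I$ to the fixed point $\sigma$. The terms which survive have $\ell_b=k_b\in\ZZ_{\ge0}$ for all $b\notin\sigma$. For these, $a^\ell=x^k$ and $v(\ell)\equiv\sum k_bb\bmod N_\sigma$. The term with $x^k=x_{\sigma,h}$ contributes $x_{\sigma,h}\fun_h$.
\end{proof}

Let $R_a$ denote the ring $R$, made into a $\CC[\lambda]$-algebra by $\lambda_i\mapsto\sum_bb_i\,a_b\chi^b$. The \emph{orbifold point} $a^0\in\CC^A$ is given by $a_{e_1}=\dots=a_{e_n}=1$ and $a_b=0$ otherwise, so that $R_{a^0}=R$.

\begin{cor}\label{cor:ring}
If $\cY$ is a manifold, or if $n=2$, then $\chi^b\mapsto\partial_b\tau$ defines an isomorphism $R_a\cong(H,\bullet_{\tau(a)})$ for $a\in V$.
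\end{cor}

\begin{proof}
In these cases $A$ generates $N\cap C$, so the map is well-defined. It is surjective because $H^2$ generates the Chen--Ruan ring of $\cY$, and hence also the nearby quantum rings. It is injective because $R$ is a domain and both rings have dimension $n$.
\end{proof}

\subsection*{The $B$-model Moduli Space and Periods}
Let $N_0=\{v\in N:\sum v_i=0\}$ and $\TT=\Hom(N_0,\CC^\times)$. The homogeneous expression $P_a=\sum_ba_b\chi^b$ defines a hypersurface $\Sigma_a\subset\TT$. Let $\cM\subset\CC^A$ be the set of $a$ such that $P_a$ is non-degenerate with Newton polytope $\Delta$, in the sense of \cite{Batyrev}. This is a Zariski open set which contains $a^0$. The pairs $(\TT,\Sigma_a)$ form a topologically locally trivial family over $\cM$, so the groups $H_{n-1}(\TT,\Sigma_a;\ZZ)$ form a local system.

Let $\omega$ be the invariant holomorphic volume form on $\TT$ which has integral $1$ over the compact torus. As in \cite{KM}, consider the periods
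\[
Z(\Gamma)=\int_\Gamma\omega,\qquad\Gamma\in H_{n-1}(\TT,\Sigma_a;\ZZ).
\]
If $\Gamma$ varies continuously with $a$, then $Z(\Gamma)$ is holomorphic and satisfies \eqref{eq:box} and \eqref{eq:euler}. Indeed \eqref{eq:euler} expresses invariance under translating $\TT$ and rescaling $P_a$. For \eqref{eq:box}, note that $\partial_bZ(\Gamma)$ is a fixed constant times the integral of $\chi^b\omega/P_a$ over the tube around $\partial\Gamma$. Differentiating under this integral shows that $\prod\partial_b^{k_b}Z(\Gamma)$ depends only on $\sum k_bb$.

\begin{lem}\label{lem:simplex}
Let $\sigma\subset A$ be the vertex set of an $(n-1)$-simplex, let $G_\sigma=N/N_\sigma$, and let $\Sigma_\sigma\subset\TT$ be the hypersurface $\sum_{c\in\sigma}\chi^c=0$. It is preserved by the subgroup $\widehat G_\sigma=\Hom(G_\sigma,\CC^\times)$ of $\TT$.
\begin{itemize}
\item[(a)] For every $\Gamma\in H_{n-1}(\TT,\Sigma_\sigma;\ZZ)$ we have $|G_\sigma|\,Z(\Gamma)\in\ZZ$.
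\item[(b)] There is a class $\Gamma$ such that $\sum_{\rho\in\widehat G_\sigma}\rho_*\Gamma$ is the class of the compact torus.
\end{itemize}
\end{lem}

\begin{proof}
The quotient of $(\TT,\Sigma_\sigma)$ by $\widehat G_\sigma$ is the pair $\big((\CC^\times)^{n-1},\{1+y_1+\dots+y_{n-1}=0\}\big)$. By Hattori's theorem on generic arrangements \cite{Hattori}, this is homotopy equivalent to the pair formed by $(S^1)^{n-1}$ and its $(n-2)$-skeleton. Its homology is thus generated by the top cell. The normalized volume form on the quotient pulls back to $|G_\sigma|\,\omega$, which proves (a). For (b), take $\Gamma$ to be a lift of the top cell.
\end{proof}

\section{The Obstruction}\label{sec:obstruction}

Call $a\in\CC^A$ \emph{normalized} if $a_{e_1}=\dots=a_{e_n}=1$.

\subsection*{Step 1: The Algebra $R$ Determines the Orbifold Point}

\begin{prop}\label{prop:rigid}
Consider a sequence of pairs $(\star,a)$, each of which has $a$ normalized and admits a Batyrev system. If the products converge to a product $\star_*$ such that $(H,\star_*)\cong R$, then $a\to a^0$.
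\end{prop}

\begin{proof}
It suffices to prove this after passing to a subsequence. Identify $(H,\star_*)$ with $R$. For $m\in H^2$, let $\Nm(m)\in\CC[\lambda]$ be the determinant of multiplication by $m$. This is a homogeneous polynomial of degree $r$, and it depends continuously on $m$ and on the product.

Let $(m_b)$ be a Batyrev system for one of our pairs. Since $rb\in\ZZ^n$, we have
\begin{equation}\label{eq:power}
m_b^r=\prod_i m_{e_i}^{rb_i}.
\end{equation}
If $m_{e_i}$ vanishes at a point of $\Spec(H,\star)$ then so does every $m_b$ with $b_i>0$, and hence so does $\lambda_i$. The zero locus of $\Nm(m_{e_i})$ is therefore contained in $\{\lambda_i=0\}$, and $\Nm(m_{e_i})$ is a non-zero multiple of $\lambda_i^r$. By \eqref{eq:power}, $\Nm(m_b)$ is a non-zero multiple of $\lambda^{rb}$. In particular $m_b\ne0$.

Choose a Hermitian metric on $H^2$ and write $m_b=s_b\,\mu_b$, with $s_b>0$ and $\mu_b$ a unit vector. We may assume that $\mu_b$ converges to some $\mu_b^*\in R$. Then $\Nm(\mu_b^*)$ is a multiple of $\lambda^{rb}$, and it is non-zero because $R$ is a domain. Thus $\mu_b^*$ is a unit in $R[\lambda_1^{-1},\dots,\lambda_n^{-1}]=\CC[N]$, and so is a multiple of some $\chi^v$. As $\Nm(\chi^v)=\pm\lambda^{rv}$, we have $v=b$.

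It follows that the $\mu_b^*$ form a basis for $H^2$. Adding up the linear relations in \eqref{eq:batyrev} gives
\[
\sum_b a_bs_b\,\mu_b=\chi^{e_1}+\dots+\chi^{e_n}.
\]
Hence each $s_{e_i}$ has a non-zero limit, and $a_bs_b\to0$ for all other $b$. Since $(\mu_b^*)^r\ne0$, equation \eqref{eq:power} shows that every $s_b$ has a non-zero limit. Thus $a_b\to0$ for $b\notin\{e_1,\dots,e_n\}$.
\end{proof}

\subsection*{Step 2: Lifting an Analytic Continuation to the $B$-model}

A continuation of the quantum product is not assumed to come from a path in $\cM$. The next result shows that we may nonetheless work there.

\begin{prop}\label{prop:lift}
If Conjecture~\ref{conj} holds, then there is a simply-connected complex manifold $\widehat U$ and a holomorphic map $a\colon\widehat U\to\cM$ such that:
\begin{itemize}
\item[(a)] on some non-empty open subset, $a$ lifts to $V$ and all the twisted co-ordinates $t_h(a)$ vanish;
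\item[(b)] the image of $a$ contains $a^0$.
\end{itemize}
\end{prop}

\begin{proof}
Identify the set of normalized points with $\CC^g$, where $g=|A|-n$. The pairs $(\star,a)$ which admit a Batyrev system form a constructible subset $W\subset\cP\times\CC^g$. Its closure $\overline W$ in $\cP\times\PP^g$ is the same in the Zariski and the classical topologies. Take $U$, $U_0$, $\theta$ and $p_*$ as in Definition~\ref{def:spec}, with $(H,\star_{p_*})\cong R$, and let
\[
U'=\{(p,a)\in U\times\PP^g:(\star_p,a)\in\overline W\}.
\]
This is an analytic set, proper over $U$. By Proposition~\ref{prop:rigid}, its fiber over $p_*$ is contained in $\{a^0\}$.

Shrink $U_0$ to a small ball. By Proposition~\ref{prop:mirror}(a), rescaling $a$ to make it normalized changes $\tau(a)$ only by a linear combination of the $\lambda_i$. Inverting the mirror map therefore gives a holomorphic family of normalized points $a(p)\in V$, $p\in U_0$, with $\tau(a(p))\equiv\theta(p)$ modulo the $\lambda_i$. In particular $t_h(a(p))=0$. The graph of $p\mapsto a(p)$ lies in $U'$, by Proposition~\ref{prop:mirror}(b). Let $U''$ be an irreducible component of $U'$ which contains it.

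The image of $U''$ in $U$ is analytic, by Remmert's theorem, and contains $U_0$, so it is all of $U$. The fiber of $U''$ over $p_*$ is thus the single point $(p_*,a^0)$. It follows that $\dim U''=\dim U$, and that the graph contains a non-empty open subset of $U''$. The locus in $U''$ where $a\notin\cM$ is analytic and misses $(p_*,a^0)$, so its complement is dense and irreducible. Take $\widehat U$ to be the universal cover of a resolution of this complement.
\end{proof}

\subsection*{Step 3: Twisted Co-ordinates and Periods}

Fix a maximal simplex $\sigma$ of the triangulation, and write $x_b=x_{\sigma,b}$. For $a\in V$, after translating $\TT$ and rescaling,
\[
P_a=\sum_{c\in\sigma}\chi^c+\sum_{b\notin\sigma}x_b\chi^b .
\]
At $x=0$ this defines the smooth hypersurface $\Sigma_\sigma$. Take $\Gamma$ as in Lemma~\ref{lem:simplex}(b). Chains are compact, so for small $x$ the classes $\rho_*\Gamma$ deform to classes $\Gamma_\rho(x)$, and their sum remains the class of the compact torus. We take $V$ small enough for this. The periods $Z_\rho(x)=Z(\Gamma_\rho(x))$ are holomorphic near $x=0$ and satisfy
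\begin{equation}\label{eq:sum}
\sum_{\rho\in\widehat G_\sigma}Z_\rho=1,\qquad\qquad Z_\rho(x)=Z_1\big((\rho(b)x_b)_b\big).
\end{equation}
Therefore
\[
f_{\sigma,h}:=\sum_{\rho\in\widehat G_\sigma}\rho(h)^{-1}Z_\rho
\]
is a power series of type $h$.

\begin{prop}\label{prop:period}
If $h$ is junior, then $f_{\sigma,h}$ is a constant multiple of $t_h$.
\end{prop}

\begin{proof}
Regard $h$ as a point of $A$ in the convex hull of $\sigma$. By Proposition~\ref{prop:mirror}, we can subtract a multiple of $t_h$ from $f_{\sigma,h}$ to get a solution $F=\sum F_kx^k$ of \eqref{eq:box}, of type $h$, in which $x_h$ does not occur. We claim that $F=0$.

Let $x^k$ have type $h$. Put $w_c=w_c(\sum k_bb)$ and $u_c=\max(0,\lceil-w_c\rceil)$. Then $w_c+u_c$ is non-negative and is congruent modulo $\ZZ$ to $w_c(h)\in[0,1)$. Hence
\[
\sum_{b\notin\sigma}k_bb+\sum_{c\in\sigma}u_cc=h+\sum_{c\in\sigma}u'_cc
\]
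for some non-negative integers $u'_c$. Evaluate the corresponding equation \eqref{eq:box} at the point where $a_c=1$ for $c\in\sigma$ and $a_b=0$ for $b\notin\sigma$. The right-hand side is a multiple of the coefficient of $x_h$, so it vanishes. The left-hand side is
\[
F_k\,\prod_{b\notin\sigma}k_b!\,\prod_{c\in\sigma}\;\prod_{0\le j<u_c}(-w_c-j).
\]
Every factor $-w_c-j$ here is positive, so $F_k=0$.
\end{proof}

\subsection*{Conclusions}

\begin{thm}\label{thm:main}
If Conjecture~\ref{conj} holds for $\cY\to\CC^n/G$, then each isotropy group of $\cY$ has a virtual representation of dimension $|G|$ whose character vanishes on every junior element.
\end{thm}

\begin{proof}
Each isotropy group is a subgroup of some $G_\sigma$, with the same ages, so it suffices to treat $G_\sigma$. Take $a\colon\widehat U\to\cM$ as in Proposition~\ref{prop:lift}. The classes $\Gamma_\rho$ extend from the open set in part~(a) to flat sections over $\widehat U$, so the $Z_\rho$ extend to holomorphic functions on $\widehat U$. By \eqref{eq:sum} and Proposition~\ref{prop:period}, the equations
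\[
\sum_\rho Z_\rho=1,\qquad\qquad\sum_\rho\rho(h)^{-1}Z_\rho=0\quad\text{for $h$ junior}
\]
hold on that open set, and hence everywhere.

Evaluate at a point which maps to $a^0$. Lemma~\ref{lem:simplex}(a), applied to the simplex $\{e_1,\dots,e_n\}$, shows that $n_\rho=|G|\,Z_\rho$ is an integer there. The virtual representation $\sum_\rho n_\rho\,\rho^{-1}$ has the required properties.
\end{proof}

\begin{cor}\label{cor:divides}\
\begin{itemize}
\item[(a)] If some isotropy group of $\cY$ has a junior element whose order is a power of a prime not dividing $|G|$, then Conjecture~\ref{conj} fails.
\item[(b)] If $n\le3$ and Conjecture~\ref{conj} holds, then the order of every isotropy group of $\cY$ divides $|G|$.
\item[(c)] If $n\le 3$ and $|G|$ is prime, then Conjecture~\ref{conj} holds if and only if $\cY$ is a manifold or $\cY=\cX$.
\end{itemize}
\end{cor}

\begin{proof}
(a) At an element of $p$-power order, a virtual character is congruent to its dimension modulo a prime above $p$.

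(b) If $h\neq1$ then the ages of $h$ and $h^{-1}$ are positive integers with sum at most $3$, so one of them is $1$. Character values at $h$ and $h^{-1}$ are complex conjugate. The character in Theorem~\ref{thm:main} therefore vanishes away from the identity, and so is an integer multiple of the regular character.

(c) Necessity follows from (b) and the equality $\sum_\sigma|G_\sigma|=|G|$. The converse is trivial for $\cY=\cX$. For manifolds it is known \cite{CIJ}, and in the form needed here it follows from Corollary~\ref{cor:ring}: take the family $R_a$ over the Zariski open neighbourhood of $a^0$ on which the $\chi^v$ with $v\in N\cap[0,1)^n$ form a $\CC[\lambda]$-basis.
\end{proof}

\section{Example I: $\cX=[\CC^3/\ZZ_5]$, $\cY=K_{\PP(1,1,3)}$}\label{sec:Z5}

\subsection*{Toric Geometry}
Let $\ZZ_5$ act with weights $(1,1,3)$. Then $A$ consists of $e_1,e_2,e_3$ and
\[
b=\tfrac15(1,1,3),\qquad b'=\tfrac15(2,2,1).
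\]
Subdividing $\Delta$ at $b$ gives $\cY=K_{\PP(1,1,3)}$. The simplex $\{e_1,e_2,b\}$ has isotropy group $\ZZ_3$, with junior element $b'$. So Conjecture~\ref{conj} fails for the three-dimensional torus.

\subsection*{The $T$-Action}
Coates uses the one-dimensional torus which scales the fibers of $\cY$. Accordingly, in this section $\lambda$ is a single variable and $(\lambda_1,\lambda_2,\lambda_3)=\frac15(\lambda,\lambda,3\lambda)$. Proposition~\ref{prop:mirror}(b) survives this substitution, and Steps~2 and~3 above are unchanged. Only Proposition~\ref{prop:rigid} needs a new proof.

Let $a$ be normalized, and write $\alpha=a_b$, $\beta=a_{b'}$, $y=m_b$ and $x=m_{b'}$. The linear relations in \eqref{eq:batyrev} say that $m_{e_1}$ and $m_{e_2}$ have a common value $u$, that $m_{e_3}=3u+\beta x$, and that
\begin{equation}\label{eq:line}
\lambda=5u+2\beta x+\alpha y .
\end{equation}
Thus $u,x,y$ is a basis for $H^2$. The multiplicative relations include
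\begin{equation}\label{eq:Z5}
x^3=yu^2,\qquad yx^2=u^2(3u+\beta x),\qquad y^2=x(3u+\beta x).
\end{equation}

\subsection*{Step 1: Five Points and a Line}
The spectrum of $R/(\lambda-1)$ consists of five reduced points. In the projective plane $\mathbf P$ dual to $H^2$ these are $(u:x:y)=(1:s:s^3)$ with $s^5=3$. They lie on the smooth conic $y^2=3ux$, and the line $\lambda=0$ is tangent to this conic.

Take a sequence as in Proposition~\ref{prop:rigid}. After discarding finitely many terms, each $(H,\star)/(\lambda-1)$ also defines five points in $\mathbf P$, and these converge to the five points for $R$. At none of them does $u$ vanish, since \eqref{eq:Z5} and \eqref{eq:line} would then give $x=y=\lambda=0$. By \eqref{eq:Z5} their co-ordinates are $(1:s_i:s_i^3)$, where $s_1,\dots,s_5$ are the roots of
\[
\phi(s)=s^5-\beta s-3 .
\]

\subsection*{Step 2: $\beta$ Tends to Zero}
We have $\sum_is_i^k/\phi'(s_i)=0$ for $k=0,1,2,3,5$. The linear relations among the five vectors $(1,s_i,s_i^3)$ are therefore spanned by $(1/\phi'(s_i))_i$ and $(s_i^2/\phi'(s_i))_i$. In other words, the Gale dual of our five points is the configuration $s_1^2,\dots,s_5^2$ in $\PP^1$. Its cross-ratios are ratios of products of $3\times3$ minors of the original configuration, so they converge to the cross-ratios of the fifth roots of unity. In particular none of them tends to $0$, $1$ or $\infty$. So the $s_i^2$, even after rescaling, cannot converge to a configuration with a point of multiplicity exactly two or three.

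The $s_i^2$ are the roots of
\[
\Phi_\beta(t)=t(t^2-\beta)^2-9=t^5-2\beta t^3+\beta^2t-9 .
\]
If $\beta\to\infty$ along a subsequence, then the roots divided by $\sqrt\beta$ tend to $0,1,1,-1,-1$, which is excluded. So $\beta$ is bounded. Let $\beta_*$ be a limit point. A common root of $\Phi_{\beta_*}''$ and $\Phi_{\beta_*}'''$ must be $t=0$, which is not a root of $\Phi_{\beta_*}$, so no root has multiplicity four or more. The roots of $\Phi_{\beta_*}$ are thus distinct, and projectively equivalent to the fifth roots of unity. As a binary quintic, $\Phi_{\beta_*}$ is then a sum of two fifth powers, and its catalecticant matrix
\[
\begin{pmatrix}
1&0&-\beta_*/5&0\\
0&-\beta_*/5&0&\beta_*^2/5\\
-\beta_*/5&0&\beta_*^2/5&-9
\end{pmatrix}
\]
has rank at most two. The first three columns have determinant $-4\beta_*^3/125$. Hence $\beta_*=0$.

\subsection*{Step 3: $\alpha$ Tends to Zero}
Pass to a subsequence on which the $s_i$ converge, necessarily to the roots of $s^5=3$. Both the five points in $\mathbf P$ and their co-ordinates $(1:s_i:s_i^3)$ now converge to configurations with no three points collinear. So the projective co-ordinate systems $(u:x:y)$ on $\mathbf P$ converge. In the limiting co-ordinates the conic through the five points is $y^2=3ux$. By \eqref{eq:line} and Step~2, the line $\lambda=0$ is the limit of the lines $5u+\alpha y=0$. It passes through the point $(0:1:0)$ of the conic and is tangent to the conic, so it is the line $u=0$. Thus $\alpha\to0$.

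\subsection*{Conclusions}
We have proved Proposition~\ref{prop:rigid}, and hence Theorem~\ref{thm:main}, for the smaller torus. As $3$ does not divide $5$, we obtain:

\begin{thm}\label{thm:Z5}
No specialization of the $\CC^\times$-equivariant small quantum cohomology of $K_{\PP(1,1,3)}$ is isomorphic, as a graded $\CC[\lambda]$-algebra, to the $\CC^\times$-equivariant Chen--Ruan cohomology of $[\CC^3/\ZZ_5]$.\qed
\end{thm}

The orbifold $\cX$ has no quantum parameters, so the original and the modified forms of Ruan's conjecture both reduce here to the CCRC. This decides all three entries left open for Example~V in the table of \cite{Coates}. Coates also expected that a corrected conjecture would need constants other than roots of unity, and we can make that precise.

\begin{cor}
Continue the twisted co-ordinate $t_{b'}$ along any path in $\cM$ to the orbifold point. Its value there is a non-zero algebraic multiple of $\Gamma(\frac23)^3$, and in particular is transcendental.
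\end{cor}

\begin{proof}
Let $\sigma=\{e_1,e_2,b\}$. At the end of the path the three periods $Z_\rho$ lie in $\frac15\ZZ$ and have sum $1$. They are not all equal, so $f_{\sigma,b'}$ is a non-zero algebraic number. By Proposition~\ref{prop:period}, the values of $t_{b'}$ for any two paths are non-zero and have algebraic ratio. For the path in \cite[Example~V]{Coates} the value is $-\frac15\Gamma(\frac23)^3$. Finally, $\Gamma(\frac23)=2\pi/(\sqrt3\,\Gamma(\frac13))$, and $\pi$ and $\Gamma(\frac13)$ are algebraically independent \cite{Chudnovsky}.
\end{proof}

\section{Example II: $\cX=[\CC^2/\ZZ_r]$}\label{sec:surfaces}

\subsection*{Toric Geometry}
Here $\Delta$ is a segment of lattice length $r$, and $\cY$ is given by cutting it into segments $\sigma_1,\dots,\sigma_l$ of lengths $k_1,\dots,k_l$. The isotropy groups are $\ZZ_{k_1},\dots,\ZZ_{k_l}$, and all their non-trivial elements are junior. We have $\TT=\CC^\times$ and $P_a=a_0+a_1s+\dots+a_rs^r$. The space $\cM$ consists of the polynomials with $r$ distinct non-zero roots.

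\subsection*{Step 1: The Small Locus}
Up to a factor of $2\pi\sqrt{-1}$, the periods are logarithms of ratios of roots; compare \cite{CCIT:computing}. For $a\in V$ the roots fall into clusters of $k_1,\dots,k_l$ roots, at very different scales. The cycles $\Gamma_\rho$ for $\sigma_i$ are the arcs joining consecutive roots in the $i$th cluster. The functions $f_{\sigma_i,h}$ with $h$ non-trivial are not identically zero, so by Proposition~\ref{prop:period} they are non-zero multiples of the $t_h$. They all vanish if and only if each of these arcs has period $1/k_i$. Thus $\tau(a)$ is untwisted precisely when, up to a scalar,
\begin{equation}\label{eq:small}
P_a=(s^{k_1}-c_1)\cdots(s^{k_l}-c_l),
\end{equation}
with the $i$th factor vanishing on the $i$th cluster.

\subsection*{Step 2: Analytic Continuation}
The functions $\log a_0$ and $\log a_r$, together with $r-1$ logarithms of ratios of roots, are local co-ordinates at every point of $\cM$. The system \eqref{eq:box}, \eqref{eq:euler} has rank $r$ \cite{GKZ}, so its solutions are spanned by the periods. By Proposition~\ref{prop:mirror}(a), $\tau$ is an affine-linear function of these co-ordinates. It therefore continues along every path in $\cM$, and remains a local isomorphism.

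The linear isomorphism $\chi^b\mapsto\partial_b\tau$ in degree two continues with it. For $a\in\cM$, both $R_a$ and $H$ are freely generated over $\CC[\lambda]$ by the identity and any complement to $\langle\lambda_1,\lambda_2\rangle$ in degree two. By Corollary~\ref{cor:ring}, the structure constants of $\bullet_\tau$ in a fixed basis continue along the path, and the algebra at its endpoint $a$ is isomorphic to $R_a$.

On the locus \eqref{eq:small}, $\tau$ is affine-linear in the $\log c_i$. Near the large radius limit, the coefficient of $P_a$ at the vertex $k_1+\dots+k_j$ is asymptotic to $\prod_{i>j}(-c_i)$. Comparing with the asymptotics of the mirror map gives
\begin{equation}\label{eq:tau}
\tau=\sum_{j=0}^{l-1}D_{k_1+\dots+k_j}\,\log\prod_{i>j}(-c_i).
\end{equation}

\subsection*{Conclusions}
An \emph{exact covering system} is a partition of $\ZZ$ into finitely many residue classes.

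\begin{thm}\label{thm:surfaces}
Conjecture~\ref{conj} holds for $\cY\to\CC^2/\ZZ_r$ if and only if $r/k_1,\dots,r/k_l$ are integers and are the moduli of an exact covering system. In that case it holds with an ordinary analytic continuation of the structure constants, and with the quantum parameters specialized to roots of unity.
\end{thm}

\begin{proof}
The roots of $P_{a^0}=s^r+1$ form a torsor under $\ZZ_r$. The condition in the statement therefore says that $s^r+1$ has a factorization of the form \eqref{eq:small}.

Suppose that the conjecture holds, and take $\widehat U$ as in Proposition~\ref{prop:lift}. The roots of $P_a$ are holomorphic functions on $\widehat U$, distinct at every point. On an open set, the roots in the $i$th cluster have equal $k_i$th powers. This then holds everywhere, and at $a^0$ it gives the factorization.

Conversely, the polynomials \eqref{eq:small} which lie in $\cM$ are parametrized by a non-empty Zariski open subset of $(\CC^\times)^l$, which is connected. Given a factorization of $s^r+1$, join it to the large radius region by a path in this set. By Step~2 the small quantum product continues along the path, and ends at $R$. At the endpoint the $c_i$ are roots of unity, so by \eqref{eq:tau} the quantum parameters are too.
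\end{proof}

The divisibility condition in Corollary~\ref{cor:divides}(b) is thus not sufficient. It holds for $r=6$ and $(k_1,k_2,k_3)=(1,2,3)$, but a residue class modulo $2$ always meets a residue class modulo $3$.

\section{Example III: A Projective Counterexample}\label{sec:projective}

Ruan's conjectures were made for compact orbifolds and ordinary cohomology. We reach that setting by realizing the equivariant parameters as divisor classes.

\subsection*{Toric Geometry}
Let $\cX=[\CC^2/\ZZ_3]$, and let $\cY$ be the partial resolution with $(k_1,k_2)=(1,2)$. Conjecture~\ref{conj} fails for $\cY$. Add the rays through $p=(\frac13,-\frac13)$ and $p'=(-\frac13,-\frac23)$ to both fans. This adds three smooth maximal cones, and gives projective orbifold surfaces $\overline\cX$ and $\overline\cY$. Using the homomorphism $(\CC^\times)^2\to T$ induced by $\ZZ^2\subset N$, form the bundles
\[
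\cX'=\big((\CC^3\setminus0)^2\times\overline\cX\big)/(\CC^\times)^2,\qquad
\cY'=\big((\CC^3\setminus0)^2\times\overline\cY\big)/(\CC^\times)^2
\]
over $\PP^2\times\PP^2$. These are projective toric Gorenstein orbifolds of dimension six. The map from $\cY'$ to the coarse moduli space of $\cX'$ is crepant and contracts a single extremal ray. Let $q$ be the quantum parameter for this ray. Ruan's corrected product on $H^\bullet_\CR(\cY')$ is defined using only the curves in this ray. No curves in $\cX'$ are contracted, so its corrected ring is its Chen--Ruan ring.

\subsection*{Step 1: The Two Rings}
Let $B=H^\bullet_{\CR,T}(\overline\cX)$ and let $J$ denote the ideal $(\lambda_1^3,\lambda_2^3)$, so that $H^\bullet_\CR(\cX')=B/J$. By \cite[\S3.4]{CCIT:mirror}, $B$ is generated by the six classes $\chi^b$ (for $b\in A$), $\chi^p$ and $\chi^{p'}$. Its relations are quadratic. They are the equations of the twisted cubic, $\chi^p\chi^b=0$ for $b\ne e_1$, and $\chi^{p'}\chi^b=0$ for $b\ne e_2$. Restriction to the four maximal cones gives an embedding
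\begin{equation}\label{eq:embedX}
B\subset R\times\CC[\lambda]^3 .
\end{equation}

Let $B_q$ be $H^\bullet_{\CR,T}(\overline\cY)$, with its product corrected by multiples of the exceptional curve. The moduli spaces of genus-zero stable maps to $\cY'$ in contracted classes, together with their virtual classes, are the bundles associated to those for $\overline\cY$. So the corrected ring of $\cY'$ is $B_q/J$. The corrections are supported on the exceptional curve, so restriction to $\cY$ and to the three new fixed points gives an embedding of rings
\begin{equation}\label{eq:embedY}
B_q\subset(H,\bullet_q)\times\CC[\lambda]^3 ,
\end{equation}
where $\bullet_q$ is the small quantum product of $\cY$. As a map of modules this is independent of $q$. Both \eqref{eq:embedX} and \eqref{eq:embedY} surject onto the first factor, and both become equalities over the field $\CC(\lambda)$.

The module $H$ is generated in degrees $0$ and $2$. The structure constants of $\bullet_q$ are therefore polynomials of degree at most two in $\lambda$, and can be read off from $B_q/J$. An analytic continuation of the structure constants of $B_q/J$ thus gives one of $\bullet_q$, and by \eqref{eq:embedY} one of $B_q$. Denote the results of evaluating these at the endpoint by $B_*/J$, $\star_*$ and $B_*$. The embedding \eqref{eq:embedY} remains multiplicative there.

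\subsection*{Step 2: Recovering the Equivariant Parameters}

\begin{lem}\label{lem:cubes}
A degree-two class $\xi\in B/J$ with $\xi^3=0$ is a multiple of $\lambda_1$ or of $\lambda_2$.
\end{lem}

\begin{proof}
In $B$ we have $\xi^3=c_1\lambda_1^3+c_2\lambda_2^3$ for some constants $c_1,c_2$. On a smooth cone $\xi$ restricts to a linear form in $\lambda_1,\lambda_2$, so $c_1c_2=0$. Say $\xi^3=c\lambda_i^3$. Each factor in \eqref{eq:embedX} is a domain, so on each maximal cone $\xi$ restricts to a constant times $\lambda_i$. The constants on adjacent cones agree unless the $i$th co-ordinate vanishes on their common ray. This happens for only one of the four rays, so all the constants agree.
\end{proof}

\subsection*{Conclusions}

\begin{thm}\label{thm:projective}
No ring obtained from the corrected cohomology ring of $\cY'$, by analytic continuation in $q$ and evaluation, is isomorphic as a $\CC$-algebra to $H^\bullet_\CR(\cX')$. In particular the Cohomological Minimal Model Conjecture fails for projective Gorenstein orbifolds, for every choice of the value of $q$.
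\end{thm}

\begin{proof}
Suppose that $B/J\cong B_*/J$. Both rings are graded and local, with six-dimensional degree-two part. The first is generated in degree two, so its cotangent space has dimension six. The same then holds for the second ring, which is therefore also generated in degree two. Passing to the associated graded rings for the maximal ideals gives a graded isomorphism $\psi\colon B/J\to B_*/J$.

The relations of $B$ are quadratic and the generators of $J$ are cubic, so $\psi$ lifts to a surjection $B\to B_*$. This is an isomorphism, as the two rings have the same Hilbert series. By Lemma~\ref{lem:cubes} it permutes $\lambda_1$ and $\lambda_2$ up to scalars. It therefore extends to an isomorphism
\[
\big(R\otimes\CC(\lambda)\big)\times\CC(\lambda)^3\;\cong\;\big((H,\star_*)\otimes\CC(\lambda)\big)\times\CC(\lambda)^3
\]
which is semilinear over $\CC(\lambda)$. Since $R\otimes\CC(\lambda)$ is a field of degree three over $\CC(\lambda)$, the first factors must correspond. Taking the images of $B$ and $B_*$ in these factors gives a graded isomorphism $R\cong(H,\star_*)$ which permutes and rescales the $\lambda_i$.

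Every such permutation and rescaling is induced by a graded automorphism of $R$: use the torus action, and the symmetry of $N$ which exchanges the two co-ordinates. Hence $R\cong(H,\star_*)$ as graded $\CC[\lambda]$-algebras. This contradicts Corollary~\ref{cor:divides}(b), because $2$ does not divide $3$.
\end{proof}

\end{document}
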